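\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}

\begin{document}

\title{Reconstruction of Sets of Strings from Substring Compositions at Constant Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
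\maketitle

\begin{abstract}
In polymer-based data storage, a mass spectrometer reports the compositions of the fragments of a string, and several strings may be read together. Known codes for mixtures use only prefixes and suffixes, and their rates vanish as the number $h$ of mixed strings grows. We show that this loss disappears when internal fragments are also observed. For every $h$, there are binary codes of asymptotic rate $h/(2h-1)>1/2$ in which any set of at most $h$ codestrings is determined by its pooled substring compositions. The optimal rate equals one for $h=2$, is at most $6/7$ for $h\geq4$, and has a limit between $1/2$ and $2/3$. We also determine, for all $h$ and all large lengths $n$, the number of bits that a codestring can carry up to an absolute constant factor: it is $\Theta(\min\{n,(1+n^2/h)\log n\})$. Constant rate is therefore possible if and only if $h=O(n\log n)$. The same order is attained by codes that correct $\Omega(n^2)$ arbitrary composition errors. For fixed $h$, these codes can be decoded from $O(n)$ randomly surviving fragments.
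\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ynthetic} polymers are a dense and inexpensive medium for archival storage~\cite{AlOuahabi}. A binary string is written as a chain of two types of monomers and is read by tandem mass spectrometry. The instrument breaks many copies of the chain and weighs the pieces. In the usual abstraction, the mass of a piece reveals its \emph{composition}, that is, how many zeros and ones it contains.

Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{Acharya} introduced the problem of recovering one string from the compositions of all its substrings. Pattabiraman, Gabrys and Milenkovic~\cite{PGM} showed that logarithmic redundancy makes the recovery unique, and they constructed error-correcting codes. Further error models and decoding algorithms appear in~\cite{Banerjee,Gupta}. All of these works read one string at a time.

Gabrys, Pattabiraman and Milenkovic~\cite{GPM} asked at what rate one can code when up to $h$ strings are read together, so that the origin of each fragment is unknown. They considered a readout made of prefixes and suffixes, because a chain is easier to break once than twice. Combining Dyck strings with binary $B_h$ sequences, they obtained rate $1/h$, and they proved an upper bound that equals $2/3$ for $h=2$. They left open the efficient correction of mass substitution errors in mixtures. For the same readout, Ye and Elishco~\cite{YE} characterized the uniquely reconstructable single strings, and Yang and Chen~\cite{YC} did so for mixtures of constant weight. Chen~\cite{Chen} encoded $h$ strings jointly at rate $1/(h+1)$ and extended the scheme to correct $\Theta(n)$ errors. Multi-string codes of high rate are known when the substrings themselves are read~\cite{YBMY}, but compositions carry much less information.

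For prefixes and suffixes alone, a vanishing rate cannot be avoided (see Claim~\ref{cl:prefix}). We study the mixture problem of~\cite{GPM} for the original readout of~\cite{Acharya}, in which internal fragments are present. We know of no earlier bounds for it. Let $M(n,h)$ be the size of the largest binary code of length $n$ in which every set of at most $h$ codestrings is determined by its pooled substring compositions. Our first main result is that mixing costs at most a factor of two in rate: for every fixed $h$, and more generally for $h=o(n)$,
\begin{equation}\label{eq:main1}
\log M(n,h)\geq\Big(\frac{h}{2h-1}-o(1)\Big)n .
\end{equation}
For $h=2$ we achieve rate one. We also show that the rate is at most $6/7$ for $h\geq4$, and at most $2/3+o(1)$ as $h$ grows. Our second main result holds uniformly for all $h\geq1$:
\begin{equation}\label{eq:main2}
\log M(n,h)=\Theta\Big(\min\Big\{n,\Big(1+\frac{n^2}{h}\Big)\log n\Big\}\Big).
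\end{equation}
The codes behind~\eqref{eq:main2} correct $\Omega(n^2)$ missing, spurious or substituted compositions, which is the largest possible order. They also remain useful when double breaks are rare. For fixed $h$, they need only $O(n)$ random fragments, the same order as the number of prefixes and suffixes.

The constructions rest on one device. We let the density of ones increase slightly along every codestring. The length and weight of a long fragment then locate both of its ends up to a bounded error. As a result, the readout reveals how each block on the left is correlated with each block on the right across the mixture, and a confusion between two mixtures forces a product of two matrices to vanish. Using weights to locate fragments has a precedent in the Catalan and Dyck constraints of~\cite{PGM,GPM}, which tell prefixes from suffixes. We also use the polynomial description of compositions from~\cite{Acharya}, Behrend's sphere argument~\cite{Behrend}, and an anti-concentration theorem of Rao and Yehudayoff~\cite{RY}.

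Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lower} develops the construction, proves~\eqref{eq:main1} and treats $h=2$. Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:errors} deals with errors, completes the proof of~\eqref{eq:main2}, and gives codes that are efficiently decodable for fixed $h$. Section~\ref{sec:open} lists what remains open.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

Logarithms are to base two. For $\bs\in\{0,1\}^n$ and $0\leq i\leq n$, let $w_\bs(i)$ be the weight of the prefix of length $i$. We represent a composition of length $\ell$ and weight $\omega$ by the monomial $x^\ell y^\omega$. The substring composition multiset of $\bs$, and the readout of a set or multiset $S$ of strings, are then
\[
C(\bs)=\sum_{0\leq i<j\leq n}x^{j-i}y^{w_\bs(j)-w_\bs(i)},
\qquad C(S)=\sum_{\bs\in S}C(\bs).
\]
The readout does not indicate which fragments are prefixes or suffixes. We compute in the field $\FF=\mathbb{Q}(x,y)$ and write $f^*(x,y)=f(x^{-1},y^{-1})$. For a Laurent polynomial $f$, the sum of the absolute values of its coefficients is denoted by $\|f\|$.

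A set $\cC\subseteq\{0,1\}^n$ is an \textit{\textbf{$h$-substring-composition code}}, or \textit{\textbf{$h$-SC code}}, if $C(S)\neq C(T)$ for all distinct $S,T\subseteq\cC$ of size at most $h$. Its largest possible size is $M(n,h)$, and we put
\[
\rho_h=\limsup_{n\to\infty}\frac1n\log M(n,h).
\]
As in~\cite{GPM}, an \emph{$h$-prefix code} is defined in the same way using only the compositions of prefixes. We denote the corresponding rate by $\pi_h$. Both $\rho_h$ and $\pi_h$ are nonincreasing in $h$. It is shown in~\cite[Section IV]{GPM} that $\pi_2\leq2/3$, and that $\pi_h$ is an upper bound on the rate for the prefix-suffix readout.

\begin{example}\label{ex:swap}
The sets $\{0101,1010\}$ and $\{0110,1001\}$ have the same prefix compositions and the same suffix compositions. They use the same left halves and the same right halves, and differ only in how the halves are paired. The two middle symbols expose the pairing: they contribute $2x^2y$ to the readout of the first set and $x^2+x^2y^2$ to that of the second.
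\end{example}

Each string contributes $n(n+1)/2$ compositions. Hence $\|C(S)-C(T)\|\geq n(n+1)/2$ whenever $|S|\neq|T|$. Moreover, strings common to $S$ and $T$ cancel in $C(S)-C(T)$. To verify that a code is an $h$-SC code, or to bound the distance between its readouts, it remains to compare \emph{disjoint sets of the same size} $j\leq h$. We use this reduction throughout.

\section{Lower Bounds for $h$-SC Codes}\label{sec:lower}

\subsection{Separating Pairs of Blocks}

Fix integers $p\geq3$, $r\geq1$, $L\geq2$ and $1\leq\kappa_1<\dots<\kappa_L\leq p-1$. Our strings consist of $L$ consecutive \emph{parts}. Part $A$ is built from the following pieces.
\begin{itemize}
\item A \emph{segment} is a string of length $p$ and weight $\kappa_A$. The \emph{plain} segment is $1^{\kappa_A}0^{p-\kappa_A}$.
\item A \emph{guard} is a concatenation of $4p$ plain segments.
\item A \emph{block} is a concatenation of any $r$ segments. It is plain if all its segments are plain. The set $\cY_A$ of blocks has size $\binom{p}{\kappa_A}^r$.
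\end{itemize}
Each part alternates between $N+1$ guards and $N$ blocks, beginning and ending with a guard, where
\[
N=\Big\lfloor\frac{n/L-4p^2}{rp+4p^2}\Big\rfloor .
\]
The last guard of the last part is continued periodically until the total length is $n$. We call the resulting strings \emph{admissible}, and write $\bs_{A,a}$ for block $a$ of part $A$ of $\bs$.

Let $0=t_0<t_1<\dots<t_L=n$ be the boundaries of the parts, and let $I_A=\{t_{A-1},\dots,t_A-1\}$. Let $\phi$ be the continuous function with $\phi(0)=0$ and slope $\kappa_A/p$ on $[t_{A-1},t_A]$. It is convex. Let $\phi_A$ be the affine function that agrees with $\phi$ on $[t_{A-1},t_A]$. For admissible $\bs$, the functions $w_\bs$ and $\phi$ agree at the ends of segments, and inside a segment they differ by at most $\kappa_A(1-\kappa_A/p)$. Therefore
\begin{equation}\label{eq:dev}
|w_\bs(i)-\phi(i)|\leq p/4\qquad(0\leq i\leq n).
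\end{equation}

Fix two parts $A<B$. The \emph{location} of a Laurent monomial $x^\ell y^\omega$ is the point $(u,v)\in\mathbb{R}^2$ that solves
\[
v-u=\ell,\qquad \phi_B(v)-\phi_A(u)=\omega .
\]
It is unique because $\kappa_A\neq\kappa_B$. Distances between locations are taken in the maximum norm. Let $R(d)$ be the set of points of the rectangle $[t_{A-1},t_A]\times[t_{B-1},t_B]$ at distance more than $d$ from its boundary.

\begin{claim}\label{cl:locate}
\begin{enumerate}
\item If $|k-\phi_A(i)|\leq p/4$ and $|k'-\phi_B(j)|\leq p/4$, then $x^{j-i}y^{k'-k}$ is located within $p^2/2$ of $(i,j)$.
\item If $\bs$ is admissible, $i<j$, and $x^{j-i}y^{w_\bs(j)-w_\bs(i)}$ is located in $R(p^2)$, then $i\in I_A$ and $j\in I_B$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
Write the monomial as $x^\ell y^\omega$ and its location as $(u,v)$, so that $u-i=v-j$. The affine function $t\mapsto\phi_B(t+\ell)-\phi_A(t)$ has slope at least $1/p$ and equals $\omega$ at $u$. In the first statement its value at $i$ is within $p/2$ of $\omega$, which gives $|u-i|\leq p^2/2$.

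For the second statement, let $\Phi(t)=\phi(t+\ell)-\phi(t)$ on $[0,n-\ell]$. This function is nondecreasing because $\phi$ is convex. Since $(u,v)\in R(p^2)$, it agrees with the above affine function on $[u-p^2,u+p^2]$. If $|i-u|\geq p^2$, then $|\Phi(i)-\omega|\geq p$, whereas~\eqref{eq:dev} gives $|\Phi(i)-\omega|\leq p/2$. Hence $|i-u|=|j-v|<p^2$, and $(i,j)$ lies in the interior of the rectangle.
\end{IEEEproof}

To a block $\bb\in\cY_A$ we attach the polynomial
\[
F_A(\bb)=\sum_{i=0}^{rp-1}x^i\big(y^{w_\bb(i)}-y^{w_{\bb_0}(i)}\big),
\]
where $\bb_0$ is the plain block. The map $F_A$ is injective and vanishes only at $\bb_0$. For a multiset $S$ of admissible strings and $1\leq a,b\leq N$, define
\[
G_{ab}(S)=\sum_{\bs\in S}F_A(\bs_{A,a})^*\,F_B(\bs_{B,b}).
\]
The next lemma shows that these $N^2$ correlations occupy separate regions of the readout.

\begin{lemma}\label{lem:sep}
Each $G_{ab}(S)$ can be computed from $C(S)$. For any two multisets $S,T$ of admissible strings,
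\[
\big|\{(a,b):G_{ab}(S)\neq G_{ab}(T)\}\big|\leq4\,\|C(S)-C(T)\| .
\]
\end{lemma}
\begin{IEEEproof}
Put $z_A=x^py^{\kappa_A}$ and $D=(1-z_A^*)(1-z_B)$. Multiplication by $z_A^*$ moves a location by $(p,0)$, and multiplication by $z_B$ moves it by $(0,p)$.

For an admissible $\bs$, let $P_A=\sum_{i\in I_A}x^iy^{w_\bs(i)}$. The product $P_A^*P_B$ lists the substrings with $i\in I_A$ and $j\in I_B$. By the second statement of Claim~\ref{cl:locate}, $C(\bs)-P_A^*P_B$ has no monomial located in $R(p^2)$. Consequently, $DC(\bs)$ and
\begin{equation}\label{eq:product}
DP_A^*P_B=\big((1-z_A)P_A\big)^*\,(1-z_B)P_B
\end{equation}
have the same terms located in $R(2p^2)$.

Suppose that block $a$ of part $A$ occupies the interval $H_{A,a}=[\sigma,\sigma+rp]$, and let $\mu_{A,a}=x^\sigma y^{\phi(\sigma)}$. Then
\[
P_A=\Lambda_A+\sum_{a=1}^N\mu_{A,a}F_A(\bs_{A,a}),
\]
where $\Lambda_A$ is the value of $P_A$ when all blocks are plain. Every monomial $x^iy^k$ on the right satisfies $|k-\phi_A(i)|\leq p/4$, and this remains true after multiplication by $z_A$. The same holds for $B$. Thus the first statement of Claim~\ref{cl:locate} applies to every term in the expansion of~\eqref{eq:product}.

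A part made of plain segments is periodic, so $(1-z_A)\Lambda_A$ telescopes. Its remaining monomials have $i$ within $p$ of $t_{A-1}$ or $t_A$. Since $p+p^2/2\leq p^2$, no term of~\eqref{eq:product} that involves $(1-z_A)\Lambda_A$ is located in $R(2p^2)$. The same is true of $(1-z_B)\Lambda_B$. What is left of~\eqref{eq:product} is
\[
\sum_{a,b}D\,\mu_{A,a}^*\mu_{B,b}\,F_A(\bs_{A,a})^*F_B(\bs_{B,b}).
\]
The summand indexed by $(a,b)$ is located in the closed $p^2$-neighborhood $\Omega_{ab}$ of $H_{A,a}\times H_{B,b}$. Guards have length at least $4p^2$, so the sets $\Omega_{ab}$ are pairwise disjoint and lie in $R(2p^2)$.

Summing over $\bs\in S$, we find that the terms of $DC(S)$ located in $\Omega_{ab}$ add up to $D\mu_{A,a}^*\mu_{B,b}G_{ab}(S)$. Division by a known nonzero polynomial recovers $G_{ab}(S)$. If $G_{ab}(S)\neq G_{ab}(T)$, then $D(C(S)-C(T))$ has a nonzero integer coefficient located in $\Omega_{ab}$. The inequality follows because $\|Df\|\leq4\|f\|$ for all $f$.
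\end{IEEEproof}

\subsection{Rate Above One Half for Every $h$}

We need a standard estimate on the rank of a random matrix (see~\cite{Odlyzko} for sign matrices).

\begin{claim}\label{cl:rank}
Let $0\leq d\leq J\leq N$. If the entries of a $J\times N$ matrix are independent and each is uniform on some $Q$-element subset of $\FF$, then its rank is at most $d$ with probability at most $N^dQ^{-(J-d)(N-J)}$.
\end{claim}
\begin{IEEEproof}
If the rank is at most $d$, then some $d$ columns span all the others. There are at most $N^d$ choices of their indices. Condition on these columns. A vector in their span is determined by a suitable fixed set of $d$ coordinates. Hence each of the other $N-d\geq N-J$ columns independently lies in the span with probability at most $Q^{d-J}$.
\end{IEEEproof}

\begin{theorem}\label{thm:half}
For every $\epsilon>0$ there are $\delta>0$ and $n_\epsilon$ such that, for all $n\geq n_\epsilon$ and $1\leq h\leq\delta n$,
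\[
\frac1n\log M(n,h)\geq\frac{h}{2h-1}-\epsilon .
\]
In particular, $\rho_h\geq h/(2h-1)>1/2$ for every $h$.
\end{theorem}
\begin{IEEEproof}
Take $L=2$, an odd $p$, $\kappa_1=(p-1)/2$ and $\kappa_2=(p+1)/2$. Both block alphabets have size $Q=\binom{p}{\kappa_1}^r$, and
\[
\lim_{n\to\infty}\frac{2N\log Q}{n}=\frac{r}{rp+4p^2}\log\binom{p}{\kappa_1}.
\]
Choose $p$ and then $r$ so that this limit exceeds $1-\epsilon/4$. Choose $\delta$ so that $4\delta\log Q\leq\epsilon/4$ and $4\delta n\leq N$ for large $n$. Draw
\[
W=\Big\lfloor\frac{Q^{2h(N-2h)/(2h-1)}}{8N^2}\Big\rfloor
\]
admissible strings independently and uniformly.

Let $S$ and $T$ be the multisets given by two disjoint sets of $j\leq h$ indices. Form two $2j\times N$ matrices $U,V$ over $\FF$, with one row for each of the $2j$ strings. The row of $\bs$ in $V$ is $(F_2(\bs_{2,b}))_b$. Its row in $U$ is $\pm(F_1(\bs_{1,a})^*)_a$, with the plus sign for $S$ and the minus sign for $T$. The $(a,b)$ entry of $U^{\mathsf T}V$ is $G_{ab}(S)-G_{ab}(T)$.

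If $C(S)=C(T)$, then $U^{\mathsf T}V=0$ by Lemma~\ref{lem:sep}, and hence $\rank U+\rank V\leq2j$. The two matrices are independent, so Claim~\ref{cl:rank} gives
\begin{align*}
\Pr[C(S)=C(T)]&\leq\sum_{d=0}^{2j}\Pr[\rank U\leq d]\,\Pr[\rank V\leq2j-d]\\
&\leq(2j+1)N^{2j}Q^{-2j(N-2h)}.
\end{align*}
There are at most $W^{2j}$ choices of the index sets. For $j\leq h$ we have $h(2j-1)/(2h-1)\leq j$, and so
\[
W^{2j-1}\leq Q^{2j(N-2h)}(8N^2)^{1-2j}.
\]
The expected number of pairs of index sets with $C(S)=C(T)$ is therefore at most
\[
W\sum_{j\geq1}(2j+1)8^{1-2j}<W/2.
\]
Fix an outcome with at most $W/2$ such pairs, and delete one index from each. The remaining strings are distinct, by the case $j=1$, and form an $h$-SC code. Thus
\[
\log M(n,h)\geq\frac{h}{2h-1}\,2N\log Q-4h\log Q-O(\log n),
\]
which proves the theorem.
\end{IEEEproof}

\subsection{Rate One for Two Strings}

With prefixes and suffixes alone, two strings cannot be mixed at a rate above $2/3$. Internal fragments remove this loss completely. As in Behrend's construction~\cite{Behrend}, we use the fact that a line meets a sphere in at most two points.

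\begin{theorem}\label{thm:two}
We have $\log M(n,2)=(1-o(1))n$. Hence $\rho_2=1$.
\end{theorem}
\begin{IEEEproof}
Fix $L$, take $p$ large, and let $\kappa_A=\lfloor p/2\rfloor+A$. Let $Q=\min_A|\cY_A|$, and label $Q$ blocks of each $\cY_A$ by $1,\dots,Q$. Let $\cK\subseteq\{1,\dots,Q\}^{N-1}$ be a largest set of words that are permutations of one another, so that $|\cK|\geq Q^{N-1}/N^Q$. Identify $\cK$ with a cyclic group in any way.

In each part, fix the first block to be some block that is not plain, and let the other $N-1$ blocks spell a word of $\cK$. Require the $L$ words to sum to zero. The code has $|\cK|^{L-1}$ strings, and any two of them differ in at least two parts. Its asymptotic rate approaches one when $L$, then $p$, and then $r$ are taken large.

Suppose that $C(S)=C(T)$, where $|S|=|T|\leq2$. Apply Lemma~\ref{lem:sep} to block $a$ of part $A$ and the first block of another part. The polynomial of that first block is nonzero and common to all codestrings, so
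\begin{equation}\label{eq:sums}
\sum_{\bs\in S}F_A(\bs_{A,a})=\sum_{\bt\in T}F_A(\bt_{A,a})\qquad\text{for all }A,a.
\end{equation}
This settles the case of single strings. Now let $S=\{\bs,\bs'\}$ and $T=\{\bt,\bt'\}$, and put
\[
d_{A,a}=F_A(\bs_{A,a})-F_A(\bs'_{A,a}),\qquad e_{A,a}=F_A(\bt_{A,a})-F_A(\bt'_{A,a}).
\]
Lemma~\ref{lem:sep}, equation~\eqref{eq:sums} and the identity
\[
2(f_1^*g_1+f_2^*g_2)=(f_1+f_2)^*(g_1+g_2)+(f_1-f_2)^*(g_1-g_2)
\]
give
\begin{equation}\label{eq:de}
d_{A,a}^*d_{B,b}=e_{A,a}^*e_{B,b}
\end{equation}
for $A<B$. Applying $*$ extends this to all $A\neq B$.

Fix $A$. Since $\bs$ and $\bs'$ differ in two parts, there are $B\neq A$ and $b$ with $d_{B,b}\neq0$. The coefficients of $d_{B,b}$ lie in $\{0,\pm1\}$, and $d_{B,b}\equiv e_{B,b}\pmod2$ by~\eqref{eq:sums}. Hence $e_{B,b}\neq0$. By~\eqref{eq:de}, there is $\lambda_A\in\FF$ with $e_{A,a}=\lambda_Ad_{A,a}$ for all $a$. In particular, if $\bs$ and $\bs'$ agree in part $A$, then so do all four strings.

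Suppose that $\bs$ and $\bs'$ differ in part $A$. Embed $\FF$ in $\mathbb{R}$ by sending $x,y$ to algebraically independent numbers, and consider the points $f(\bs)=(F_A(\bs_{A,a}))_a\in\mathbb{R}^N$. By the choice of $\cK$, the points of all codestrings lie on one sphere. The point
\[
f(\bt)=\frac{1+\lambda_A}{2}f(\bs)+\frac{1-\lambda_A}{2}f(\bs')
\]
also lies on the line through the distinct points $f(\bs)$ and $f(\bs')$. It must be one of them, so $\lambda_A=\pm1$. By~\eqref{eq:de}, the sign is the same for all parts in which $\bs$ and $\bs'$ differ. Together with~\eqref{eq:sums}, this gives $S=T$.
\end{IEEEproof}

\section{Upper Bounds on $h$-SC Codes}\label{sec:upper}

For fixed $h$, we find a large prefix code inside any large $h$-SC code. We fix the weight of an initial piece, as in~\cite{GPM}, and pass to the common neighbors of two final pieces, as in Erd\H{o}s's bound for complete multipartite hypergraphs~\cite{Erdos}.

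\begin{lemma}\label{lem:link}
Let $\cC$ be an $h$-SC code of length $n$, with $h\geq2$, and let $\bw\neq\bw'$ have length $n-a$. For every $k$, the strings $\bz$ of length $a$ and weight $k$ with $\bz\bw,\bz\bw'\in\cC$ form an $\lfloor h/2\rfloor$-prefix code.
\end{lemma}
\begin{IEEEproof}
Let $\Pre$ and $\Suf$ denote the polynomials that list the compositions of nonempty prefixes and nonempty suffixes. Then
\[
C(\bz\bw)=C(\bz)+C(\bw)+\Suf(\bz)\Pre(\bw).
\]
Suppose that two distinct sets $Z,Z'$ of such strings $\bz$, each of size at most $\lfloor h/2\rfloor$, satisfy $\Pre(Z)=\Pre(Z')$. Then $|Z|=|Z'|$. Since all the strings have weight $k$, also $\Suf(Z)=\Suf(Z')$. The subsets $S=Z\bw\cup Z'\bw'$ and $T=Z'\bw\cup Z\bw'$ of $\cC$ are distinct and have size at most $h$. However,
\[
C(S)-C(T)=\big(\Suf(Z)-\Suf(Z')\big)\big(\Pre(\bw)-\Pre(\bw')\big)=0,
\]
a contradiction.
\end{IEEEproof}

\begin{example}
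Take the two sets of Example~\ref{ex:swap} as $Z$ and $Z'$, with $\bw=0$ and $\bw'=1$. The proof shows that $\{01010,10100,01101,10011\}$ and $\{01100,10010,01011,10101\}$ have the same substring compositions.
\end{example}

An elementary estimate on prefix codes is enough for our purposes.

\begin{claim}\label{cl:prefix}
The rate $\pi_m$ tends to zero as $m\to\infty$.
\end{claim}
\begin{IEEEproof}
Let $b=\lceil\sqrt m\rceil$. At the cost of a factor $(b+1)^{n/b}$ in size, we may assume that all strings of an $m$-prefix code have the same prefix weights at the multiples of $b$. At each length, the prefix weight then takes at most $b+1$ values. Sets of $m$ codestrings therefore have at most $(m+1)^{(b+1)n}$ different prefix multisets. A code of size $W\geq m$ has at least $(W/m)^m$ such sets, so
\[
\pi_m\leq\frac{\log(b+1)}{b}+\frac{(b+1)\log(m+1)}{m}.
\]
Both terms tend to zero.
\end{IEEEproof}

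\begin{theorem}\label{thm:upper}
For every $h\geq2$,
\[
\rho_h\leq\frac{2}{3-\pi_{\lfloor h/2\rfloor}} .
\]
Consequently, $\rho_h\leq6/7$ for $h\geq4$, and $1/2\leq\lim_{h\to\infty}\rho_h\leq2/3$.
\end{theorem}
\begin{IEEEproof}
Write $\pi=\pi_{\lfloor h/2\rfloor}$ and $\alpha=2/(3-\pi)$. We may assume that $\alpha<1$. Let $a=\lfloor\alpha n\rfloor$. An optimal $h$-SC code has a subcode of size $W\geq M(n,h)/(n+1)$ whose prefixes of length $a$ all have the same weight. We show that $\log W\leq\alpha n+o(n)$.

This is clear if $W<2^{a+1}$. Otherwise, let $d(\bz)$ be the number of strings of the subcode that begin with $\bz\in\{0,1\}^a$. By convexity,
\[
\sum_\bz d(\bz)(d(\bz)-1)\geq W^22^{-a}-W\geq W^22^{-a-1}.
\]
Hence some pair $\bw\neq\bw'$ completes at least $W^22^{-a-1-2(n-a)}$ common prefixes $\bz$. By Lemma~\ref{lem:link}, this number is at most $2^{\pi a+o(n)}$. It follows that
\[
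2\log W\leq(2-\alpha+\alpha\pi)n+o(n)=2\alpha n+o(n).
\]
The remaining statements follow from $\pi_2\leq2/3$, Claim~\ref{cl:prefix} and Theorem~\ref{thm:half}.
\end{IEEEproof}

When $h$ grows with $n$, the number of possible readouts eventually becomes the limiting factor.

\begin{lemma}\label{lem:count}
For $n\geq3$ and $h\geq1$, we have $\log M(n,h)\leq6(1+n^2/h)\log n$.
\end{lemma}
\begin{IEEEproof}
Let $h'=\min\{h,n^2\}$. We may assume that $M(n,h)\geq h'$. There are at most $n^2$ compositions, and each occurs at most $h'n$ times in the readout of $h'$ strings. Therefore $(M(n,h)/h')^{h'}\leq(h'n+1)^{n^2}$. Taking logarithms gives $\log M(n,h)\leq2\log n+4(n^2/h')\log n$, and $n^2/h'\leq1+n^2/h$.
\end{IEEEproof}

\section{Error Models and Error-Correction}\label{sec:errors}

A \emph{composition error} deletes one composition from the readout, inserts one, or replaces one by another. This includes the missing masses and the mass reducing substitutions considered in~\cite{GPM}. One error changes the readout by at most two in the norm $\|\cdot\|$. Hence a code corrects $t$ errors if $\|C(S)-C(T)\|>4t$ for all distinct sets $S,T$ of at most $h$ codestrings. Let $M(n,h,t)$ be the size of the largest $h$-SC code that corrects $t$ errors. No code with two strings corrects $n(n+1)/2$ errors, since that many substitutions turn the readout of one string into that of the other.

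We now match Lemma~\ref{lem:count} while correcting a quadratic number of errors. The rank argument of Section~\ref{sec:lower} does not suffice: it tolerates no errors, and it gives nothing for $h>n$. As in coin weighing~\cite{ER}, the additional factor $\log n$ comes from the many integer values that each measurement can take.

\subsection{Products of Random Sign Matrices}

We use the following result.

\begin{theorem}[Rao and Yehudayoff {\cite[Theorem 1]{RY}}]\label{thm:RY}
For all $\beta,\eta>0$ there is $K>0$ with the following property. If $\cB\subseteq\{\pm1\}^J$ has size $2^{\beta J}$ and $\bv$ is uniform on $\cB$, then $\max_k\Pr[\langle\bu,\bv\rangle=k]\leq K/\sqrt J$ for all but $2^{(1-\beta+\eta)J}$ vectors $\bu\in\{\pm1\}^J$.
\end{theorem}

Below, $J_0\geq2^{1200}$ is a sufficiently large absolute constant.

\begin{claim}\label{cl:shrink}
Let $J\geq J_0$ be even, and let $\cB\subseteq\{\pm1\}^J$ have size at least $2^{J/2}$. Then all but a fraction $2^{-J/4}$ of the vectors $\bu\in\{\pm1\}^J$ satisfy $|\cB\cap\bu^\perp|\leq J^{-1/3}|\cB|$.
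\end{claim}
\begin{IEEEproof}
Apply Theorem~\ref{thm:RY}, with $\beta=1/2$ and $\eta=1/6$, to each subset of $\cB$ of size $2^{J/2}$. For each subset, a fraction at most $2^{-J/3}$ of the vectors $\bu$ is exceptional. By Markov's inequality, all but a fraction $\sqrt J\,2^{-J/3}$ of the vectors are exceptional for at most a fraction $1/\sqrt J$ of the subsets. For such a vector, averaging over the subsets gives $|\cB\cap\bu^\perp|\leq(K+1)|\cB|/\sqrt J$. The claim follows for large $J$.
\end{IEEEproof}

\begin{claim}\label{cl:square}
Let $J\geq J_0$ be even and let $1\leq g\leq J/200$. For independent uniform $J\times g$ sign matrices $U,V$, the probability that $U^{\mathsf T}V$ has at most $g^2/8$ nonzero entries is at most $2^{-g\nu/100}$, where $\nu=\min\{J,g\log J\}$.
\end{claim}
\begin{IEEEproof}
Fix a set $Z$ of at least $7g^2/8$ positions. We bound the probability that $U^{\mathsf T}V$ vanishes on $Z$. Reveal the columns $\bu_1,\dots,\bu_g$ of $U$ in order, and let
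\[
\cB_b^a=\{\bv\in\{\pm1\}^J:\langle\bu_i,\bv\rangle=0\text{ for all }i\leq a\text{ with }(i,b)\in Z\}.
\]
Call the pair $(a,b)$ \emph{bad} if $|\cB_b^{a-1}|\geq2^{J/2}$ and $|\cB_b^{a-1}\cap\bu_a^\perp|>J^{-1/3}|\cB_b^{a-1}|$. Call the index $a$ bad if $(a,b)$ is bad for more than $g/8$ values of $b$. Given the earlier columns, $a$ is bad with probability at most $8\cdot2^{-J/4}$, by Claim~\ref{cl:shrink} and Markov's inequality. The probability that at least $g/8$ indices are bad is thus at most
\[
2^g(8\cdot2^{-J/4})^{g/8}\leq2^{-Jg/40}.
\]

Suppose that fewer than $g/8$ indices are bad. Then at most $g^2/4$ pairs are bad, and $Z$ contains at least $5g^2/8$ pairs that are not. Hence at least $g/4$ values of $b$ each occur in at least $g/4$ of these pairs. For such $b$, either $|\cB_b^g|<2^{J/2}$, or the set $\cB_b^a$ shrinks by a factor of at least $J^{1/3}$ in at least $g/4$ steps. In both cases,
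\[
2^{-J}|\cB_b^g|\leq\max\{2^{-J/2},J^{-g/12}\}.
\]
The product vanishes on $Z$ only if column $b$ of $V$ lies in $\cB_b^g$ for every $b$. These columns are independent of each other and of $U$. Altogether, the product vanishes on $Z$ with probability at most
\[
2^{-Jg/40}+2^{-Jg/8}+J^{-g^2/48}.
\]
There are at most $2^{g^2}$ choices of $Z$. Since $g\leq J/200$ and $\log J\geq1200$, the total probability is at most $3\cdot2^{-g\nu/50}\leq2^{-g\nu/100}$.
\end{IEEEproof}

\begin{lemma}\label{lem:sign}
There are absolute constants $0<c_0<1$ and $m_0$ such that the following holds for all $m\geq m_0$ and all even $J\geq2$. For independent uniform $J\times m$ sign matrices $U,V$,
\[
\Pr\big[U^{\mathsf T}V\text{ has at most }m^2/64\text{ nonzero entries}\big]\leq2^{-c_0m\min\{J,\,m\log m\}}.
\]
\end{lemma}
\begin{IEEEproof}
First let $J<J_0$. On the event in question, one of the $m$ cyclic diagonals has at most $m/64$ nonzero entries. The entries on a diagonal are independent, and each is nonzero with probability at least $1/2$. By Hoeffding's inequality, the event has probability at most $me^{-2(31/64)^2m}\leq2^{-m/2}$ for large $m$. This suffices if $c_0\leq1/(2J_0)$.

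Now let $J\geq J_0$. Put $g=\min\{m,\lfloor J/200\rfloor\}$ and $k=\lfloor m/g\rfloor$, so that $kg\geq m/2$. Divide the leading $kg\times kg$ submatrix into $g\times g$ squares. One of the $k$ cyclic diagonals of squares contains at most $m^2/(64k)\leq kg^2/16$ nonzero entries. At least half of its squares then have at most $g^2/8$ nonzero entries. The squares on a diagonal are independent, so Claim~\ref{cl:square} bounds the probability by
\[
k\,2^k\,2^{-kg\nu/200}\leq2^{2m-m\nu/400},\qquad\nu=\min\{J,g\log J\}.
\]
If $g=m$, then $J\geq m$. If $g<m$, then $g\geq J/400$ and $g\log J\geq J$. In both cases $\nu\geq\min\{J,m\log m\}\geq1600$ for large $m$, and the bound is at most $2^{-m\nu/800}$.
\end{IEEEproof}

\subsection{Optimal Codes for All Mixture Sizes}

Take $L=2$, $p=3$, $r=1$, $\kappa_1=1$ and $\kappa_2=2$. Let $m=\lfloor N/2\rfloor$, which is at least $n/200$ for large $n$. In part $A$, choose a block $\bb_A$ that is not plain, and let $f_A=F_A(\bb_A)\neq0$. Write the sign $+1$ as the plain block followed by $\bb_A$, and the sign $-1$ as the same two blocks in the opposite order. A pair $(\bu,\bv)$ of column vectors in $\{\pm1\}^m$ is stored by writing $\bu$ in the first part and $\bv$ in the second. Any unused block is plain.

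For a multiset $S$ of such strings, let $\Gamma(S)=\sum_S\bu\bv^{\mathsf T}$. Since $F_1(\bs_{1,2a})-F_1(\bs_{1,2a-1})=u_af_1$, and similarly in the second part, we have
\[
G_{2a,2b}-G_{2a-1,2b}-G_{2a,2b-1}+G_{2a-1,2b-1}=f_1^*f_2\,\Gamma_{ab}.
\]
Different entries of $\Gamma$ use disjoint sets of correlations. By Lemma~\ref{lem:sep}, the readout therefore determines $\Gamma(S)$, and
\begin{equation}\label{eq:gamma}
\big|\{(a,b):\Gamma_{ab}(S)\neq\Gamma_{ab}(T)\}\big|\leq4\,\|C(S)-C(T)\| .
\end{equation}

\begin{theorem}\label{thm:all}
There are absolute constants $c>0$ and $n_0$ such that, for all $n\geq n_0$, $h\geq1$ and $0\leq t\leq cn^2$,
\[
c\min\Big\{n,\Big(1+\frac{n^2}{h}\Big)\log n\Big\}\leq\log M(n,h,t)\leq6\min\Big\{n,\Big(1+\frac{n^2}{h}\Big)\log n\Big\}.
\]
In particular, mixtures of $h=h(n)$ strings admit codes of rate bounded away from zero if and only if $h=O(n\log n)$.
\end{theorem}
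\begin{IEEEproof}
The upper bound follows from Lemma~\ref{lem:count} and $M(n,h)\leq2^n$. For the lower bound, first assume that $h\leq n^2$, and let
\[
k=\Big\lfloor c_0m\min\Big\{1,\frac{m\log m}{2h}\Big\}\Big\rfloor-1 .
\]
Draw $2^k$ pairs $(\bu,\bv)$ independently and uniformly. Let $S,T$ correspond to disjoint index sets of size $j\leq h$, and put $J=2j$. Then $\Gamma(S)-\Gamma(T)$ is distributed as $U^{\mathsf T}V$ in Lemma~\ref{lem:sign}, because negating rows of $U$ preserves its distribution. The choice of $k$ gives
\[
c_0m\min\{J,m\log m\}\geq J(k+1).
\]
The probability that some such difference has at most $m^2/64$ nonzero entries is therefore at most
\begin{equation}\label{eq:union}
\sum_{j=1}^h2^{2jk}\,2^{-2j(k+1)}<\frac13 .
\end{equation}
Fix an outcome in which this does not happen. Its $2^k$ strings are distinct. By~\eqref{eq:gamma} and the reduction in Section~\ref{sec:prelim}, any two distinct sets of at most $h$ codestrings satisfy
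\begin{equation}\label{eq:distance}
\|C(S)-C(T)\|>m^2/256\geq\gamma n^2,
\end{equation}
where $0<\gamma<1$ is an absolute constant. The code thus corrects $\lfloor\gamma n^2/4\rfloor$ errors. For $h\leq n^2$ and large $n$, the number $k$ has the order claimed.

If $h>n^2$, take the code constructed for $h=n^2$ and keep at most $n^2$ of its strings. It still has $n^{\Omega(1)}$ strings, and~\eqref{eq:distance} now holds for all its subsets.
\end{IEEEproof}

\subsection{Random Loss of Fragments}

The distance in~\eqref{eq:distance} allows almost all fragments to be lost, provided that the losses are random.

\begin{corollary}\label{cor:sample}
There is an absolute constant $K'$ such that the codes constructed in Theorem~\ref{thm:all} have the following property. Suppose that each fragment is observed independently with a known probability $\tau\geq K'h^2/n$. Then every set of at most $h$ codestrings is recovered with probability at least $1-2^{-n}$.
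\end{corollary}
\begin{IEEEproof}
For each pair $\{S,T\}$ of candidate sets, fix a set $E$ of compositions whose total multiplicities in $C(S)$ and $C(T)$ differ by at least $\gamma n^2/2$. By~\eqref{eq:distance}, either the positive or the negative terms of $C(S)-C(T)$ provide such a set. Say that $S$ beats $T$ if the number of observed fragments with composition in $E$ is strictly closer to its expectation under $S$ than to its expectation under $T$. The decoder returns the candidate that beats all others, if there is one.

Let $S$ be the true set. The observed count is binomial with variance at most $\tau hn^2$. If $S$ fails to beat $T$, the count deviates from its mean by at least $\tau\gamma n^2/4$. By Bernstein's inequality, this has probability at most
\[
2\exp\big(-\tau\gamma^2n^2/(48h)\big)\leq2\exp\big(-K'\gamma^2hn/48\big).
\]
There are at most $2^{2hn}$ candidates $T$, so a large enough $K'$ suffices.
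\end{IEEEproof}

At $\tau=K'h^2/n$, the expected number of observed fragments is $O(h^3n)$.

\subsection{Efficient Encoding and Decoding}

The random codes above have descriptions of exponential size. For an error-free readout, this can be avoided while keeping the rate independent of $h$.

\begin{theorem}\label{thm:efficient}
There is an absolute constant $c'>0$ such that, for all large $n$ and all $h\leq n$, a randomized polynomial-time algorithm produces with probability at least $2/3$ a description of an $h$-SC code of rate at least $c'$. The code can be encoded in time $n^{O(1)}$ and decoded from $C(S)$ in time $2^{O(h^2)}n^{O(1)}$.
\end{theorem}
\begin{IEEEproof}
Let $m'=\lfloor m/3\rfloor$ and $k=\lfloor c_0m'\rfloor-1$. Identify the messages $\bx\in\{\pm1\}^k$ with distinct elements of the field of order $2^{2m'}$. Choose a uniformly random polynomial of degree less than $2h$ over this field, and read its value at $\bx$ as a pair $\bu(\bx),\bv(\bx)\in\{\pm1\}^{m'}$. The pairs of any $2h$ distinct messages are independent and uniform. Let $\bz(\bx)\in\{\pm1\}^m$ be the concatenation of $\bx$, $\bu(\bx)$ and $\bv(\bx)$, padded with ones. Store $\bz(\bx)$ in both parts.

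The matrix $\Gamma(S)=\sum_S\bz\bz^{\mathsf T}$ has $|S|$ on its diagonal and contains $\sum_S\bu\bv^{\mathsf T}$ as a submatrix. Each event in the union bound~\eqref{eq:union} involves at most $2h$ messages, and $m'\log m'\geq2h$ for large $n$. That bound therefore applies with $m'$ in place of $m$. With probability at least $2/3$, the map $\Gamma$ is injective on sets of at most $h$ codestrings.

The decoder computes $\Gamma(S)$ as in the proof of Lemma~\ref{lem:sep}. The real column space of this matrix is the span of the vectors $\bz$ in the mixture. It has dimension $d\leq h$, so its sign vectors can be listed by trying the $2^d$ sign patterns on $d$ coordinates that determine the others. The decoder keeps the vectors of the form $\bz(\bx)$ and tests all subsets of at most $h$ of them against $\Gamma(S)$. There are $2^{O(h^2)}$ subsets, and exactly one passes.
\end{IEEEproof}

\section{Open Problems}\label{sec:open}

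Our results determine the order of $\log M(n,h)$, but the exact rate only for $h\leq2$. The following questions remain.
\begin{itemize}
\item The limit of $\rho_h$ lies between $1/2$ and $2/3$. What is its value? The proof of Theorem~\ref{thm:half} uses only the dimensions of two subspaces, and a finer count of the admissible vectors in them may give more.
\item Rate one is achievable for two strings and impossible for four. For three strings, we have only $\rho_3\geq3/5$.
\item Our codes for general $h$ are random, the constants in Section~\ref{sec:errors} are far from practical, and the decoder of Theorem~\ref{thm:efficient} assumes an error-free readout. It would be valuable to have explicit codes of constant rate that correct errors in time polynomial in both $n$ and $h$.
\item Corollary~\ref{cor:sample} assumes that all fragments survive with the same known probability. Which rates are achievable when this probability is unknown and depends on the fragment?
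\end{itemize}

\begin{thebibliography}{99}

\bibitem{AlOuahabi}
A.~Al~Ouahabi, J.-A.~Amalian, L.~Charles, and J.-F.~Lutz, ``Mass spectrometry sequencing of long digital polymers facilitated by programmed inter-byte fragmentation,'' \emph{Nature Communications}, vol.~8, 2017.

\bibitem{Acharya}
J.~Acharya, H.~Das, O.~Milenkovic, A.~Orlitsky, and S.~Pan, ``String reconstruction from substring compositions,'' \emph{SIAM J. Discrete Math.}, vol.~29, no.~3, pp.~1340--1371, 2015.

\bibitem{PGM}
S.~Pattabiraman, R.~Gabrys, and O.~Milenkovic, ``Coding for polymer-based data storage,'' arXiv:2003.02121.

\bibitem{Banerjee}
A.~Banerjee, A.~Wachter-Zeh, and E.~Yaakobi, ``Insertion and deletion correction in polymer-based data storage,'' arXiv:2201.08612.

\bibitem{Gupta}
U.~Gupta and H.~Mahdavifar, ``A new algebraic approach for string reconstruction from substring compositions,'' arXiv:2201.09955.

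\bibitem{GPM}
R.~Gabrys, S.~Pattabiraman, and O.~Milenkovic, ``Reconstruction of sets of strings from prefix/suffix compositions,'' arXiv:2110.02352.

\bibitem{YE}
Z.~Ye and O.~Elishco, ``Reconstruction of a single string from a part of its composition multiset,'' arXiv:2208.14963.

\bibitem{YC}
Y.~Yang and Z.~Chen, ``Reconstruction of multiple strings of constant weight from prefix-suffix compositions,'' arXiv:2411.03776.

\bibitem{Chen}
Z.~Chen, ``Coding methods for string reconstruction from erroneous prefix-suffix compositions,'' arXiv:2503.12342.

\bibitem{YBMY}
Y.~Yehezkeally, D.~Bar-Lev, S.~Marcovich, and E.~Yaakobi, ``Generalized unique reconstruction from substrings,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~9, 2023.

\bibitem{Behrend}
F.~A.~Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

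\bibitem{RY}
A.~Rao and A.~Yehudayoff, ``Anti-concentration in most directions,'' arXiv:1811.06510. See also ``Anti-concentration and the exact gap-Hamming problem,'' \emph{SIAM J. Discrete Math.}, 2022.

\bibitem{Odlyzko}
A.~M.~Odlyzko, ``On subspaces spanned by random selections of $\pm1$ vectors,'' \emph{J. Combin. Theory Ser. A}, vol.~47, pp.~124--133, 1988.

\bibitem{Erdos}
P.~Erd\H{o}s, ``On extremal problems of graphs and generalized graphs,'' \emph{Israel J. Math.}, vol.~2, pp.~183--190, 1964.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi, ``On two problems of information theory,'' \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, vol.~8, pp.~229--243, 1963.

\end{thebibliography}

\end{document}
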